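\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ai}{\mathrm{Ai}}

\begin{document}
\title{The Replicon Propagator in the Finite Size Scaling Region of Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loop expansion about the replica symmetric state of a spin glass has
terms which diverge as the number of replicas $n$ goes to zero. Moore
argued that in the finite size scaling region below $T_c$ they sum to a
replicon propagator of order $N^{1/3}$. This propagator is determined
here rigorously, with its dependence on $n$, for both the Ising and the
spherical Sherrington-Kirkpatrick models, when $b=N^{1/3}(T_c/T-1)$ is
large. The divergences in $n$ do disappear, but the exact result is
larger than the proposed one by a factor $\ln b$. The coefficient of the
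logarithm is found in closed form. At $n=0$ it is minus one third of the
mean of the Tracy-Widom distribution. As a function of $nb$ it is smaller
than every term of the loop expansion, and has the exponential weight of
a saddle point with broken replica symmetry.
\end{abstract}

\maketitle

Two descriptions of the ordered phase of spin glasses have competed for
forty years. One extends to finite dimensions Parisi's replica symmetry
breaking (RSB) solution of the Sherrington-Kirkpatrick (SK) model
\cite{P}. The other, the droplet picture, has a single pair of pure
states and is replica symmetric \cite{droplet}. A standard objection to
the second is that the replica symmetric state is unstable at one-loop
order \cite{BM79}. The force of this objection is unclear, because the
loop expansion contains terms which are infinite when the number of
replicas $n$ is zero. What does the exact theory do when its expansion
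behaves in this way?

Moore \cite{M05} proposed a setting in which the question can be
answered. Above six dimensions the finite size scaling functions of a
periodic system of $N$ spins are expected to depend only on the uniform
mode of the order parameter \cite{BZ}. They should then be those of the
SK model, and follow from the weight
\begin{equation}
\exp\Big[-\frac{N\tau}{4}\,{\rm Tr}\,q^2+\frac{Nw}{6}\,{\rm Tr}\,q^3\Big],
\label{cubic}
\end{equation}
where $q$ is a symmetric $n\times n$ matrix with zero diagonal. For
$\tau<0$ there is a replica symmetric saddle point with off-diagonal
entries $Q=\tau/(n-2)w$, at which the replicon propagator is $1/nwQ$. The
most divergent loop corrections to it form the series
\begin{equation}
G_R^{-1}=nwQ\,f(\zeta),\qquad \zeta=\frac{w^2}{N(nwQ)^3},\qquad
f(\zeta)=1-4\zeta+\cdots .
\label{series}
\end{equation}
The negative term is the apparent instability. Using a mapping to the
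spherical spin glass \cite{YAM} and an estimate of the spacing of its
eigenvalues, Moore argued that $f(\zeta)\sim\zeta^{1/3}$ at large
$\zeta$. Then $n$ drops out and $G_R\sim N^{1/3}$.

Much has since been proved about overlaps on this scale. Landon and Sosoe
\cite{LS} expressed their fluctuations in the spherical model at fixed
$T<T_c$ through the Airy$_1$ point process (see also \cite{BCLW}). Du and
Huang \cite{DH1,DH2} found the limiting overlap distribution of the Ising
and spherical models at $T=T_c$. The propagator in Eq.~(\ref{series}),
however, is a disorder average below $T_c$ which depends on $n$. It is not
fixed by limits in distribution, since rare samples can dominate it. That
samples with a small gap at the top of the spectrum control the averaged
overlap distribution of the spherical model was pointed out by Monthus and
Garel \cite{MG}. The amplitude of the gap density which governs such
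samples was left undetermined in Refs.~\cite{PS,FPS}. We shall calculate
this amplitude, and then the propagator.

Let $J$ be a real symmetric Gaussian matrix, with variances $1/N$ off the
diagonal and $2/N$ on it. The Boltzmann weight is $e^{H(S)/T}$ with
$H(S)=\frac12 S\cdot JS$, so that $T_c=1$. The spins lie in $\{\pm1\}^N$
(Ising) or on the sphere $|S|^2=N$, and $Z$ is the uniform average of this
weight. With $\E$ the disorder average, the replicon propagator is
\begin{equation}
G_R=\frac{\E[Z^n\chi]}{\E[Z^n]},\qquad
\chi=\min_{m}\frac1N\sum_{i,j}\big[\langle S_iS_j\rangle-m_im_j\big]^2 .
\label{def}
\end{equation}
This is the definition of Ref.~\cite{M05} with the best possible choice of
the local magnetizations $m_i$; any other choice gives a larger value. Put
\begin{equation}
\ell=N^{1/3},\qquad b=\ell\,(1/T-1),\qquad s=nb/2 .
\end{equation}
For the SK model $w=1$ and $Q\simeq 1-T$, so $\zeta\simeq1/8s^3$ near
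$T_c$.

Our result is the following. {\it Fix $s\ge0$ and let $N\to\infty$ and
$b\to\infty$, with $n=2s/b$. If $s>0$, suppose that $b\ge\ln^2N$. For
spherical spins suppose that $T$ is bounded away from zero, and for Ising
spins that $b\le N^{1/30}$. Then in both models
\begin{equation}
G_R=T^2N^{1/3}\big[A_N(s)\ln b+B(s)+o(1)\big].
\label{main}
\end{equation}
Here $B(s)$ is the finite function in Eq.~(\ref{B}), and $A_N(s)$, given
exactly by Eq.~(\ref{AN}), converges to
\begin{equation}
A(s)=\frac13\Big[s^2-\frac{d}{ds}\ln\int e^{sx}\,dF_1(x)\Big]>0,
\label{A}
\end{equation}
where $F_1$ is the Tracy-Widom distribution of the orthogonal ensemble}
\cite{TW}. The mean of $F_1$ is $-1.2065\ldots$, so $A(0)=0.4021\ldots$.
At $n=0$ the variable $b$ may grow arbitrarily slowly, and
Eq.~(\ref{main}) therefore gives the low-temperature form of the finite
size scaling function,
\begin{equation}
G_R\simeq 0.134\,N^{1/3}\ln\big(N|\tau|^3\big).
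\label{n0}
\end{equation}
The proof starts from a sum rule for the eigenvalues of $J$. We then treat
spherical spins with an exponential weight in place of $Z^n$, justify that
replacement, and finally pass to Ising spins. Constants $C,c>0$ are
independent of $N$ and $b$.

Let $\lambda_1>\dots>\lambda_N$ be the eigenvalues of $J$, and set
$a_k=\ell^2(\lambda_k-2)$ and $g_k=a_1-a_k$. Their joint density is
\begin{equation}
\mathcal P\propto\prod_{j<k}(a_j-a_k)^\beta\,e^{-\beta\sum_kV(a_k)},
\qquad V(a)=\ell a+\frac{a^2}{4\ell},
\end{equation}
with $\beta=1$. It is instructive to keep the Dyson index $\beta$ general
for a moment. Write $\E_s$ for the average with the extra weight
$e^{sa_1}$, and put $\sigma_j=\sum_{k\ge2}g_k^{-j}$ and
$D=\sigma_1-V'(a_1)$. With $\partial_k=\partial/\partial a_k$ we have
$\partial_1\mathcal P=\beta D\mathcal P$ and
\begin{align}
\partial_1^2\mathcal P&=\Big[\beta^2D^2-\beta\sigma_2-\frac{\beta}{2\ell}\Big]\mathcal P,
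\nonumber\\
\sum_{k\ge2}\partial_k\frac{\mathcal P}{g_k}
&=\Big[\Big(1-\frac{3\beta}2\Big)\sigma_2
+\frac\beta2\Big(D^2-a_1-\frac{a_1^2}{4\ell^2}-\frac1\ell\Big)\Big]\mathcal P .
\end{align}
The second line uses $V'(a_k)=V'(a_1)-g_k/2\ell$, $N=\ell^3$, and the fact
that $[g_k(a_k-a_j)]^{-1}$ summed over distinct $j,k\ge2$ equals
$(\sigma_1^2-\sigma_2)/2$. Eliminating $D^2$ gives a null-vector equation
of the type familiar for characteristic polynomials,
\begin{equation}
\partial_1^2\mathcal P-2\beta\sum_{k\ge2}\partial_k\frac{\mathcal P}{g_k}
=\big[3\beta(\beta-1)\sigma_2+U\big]\mathcal P,\qquad
U=\beta^2\Big(a_1+\frac{a_1^2}{4\ell^2}\Big)+\frac{\beta^2-\beta/2}{\ell}.
\label{null}
\end{equation}
Multiply by $e^{sa_1}$ and integrate over $a_1>\dots>a_N$. For $\beta>1$
all boundary terms vanish, and
\begin{equation}
\E_s\sum_{k\ge2}\frac1{g_k^2}=\frac{s^2-\E_sU}{3\beta(\beta-1)} .
\label{sumrule}
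\end{equation}
The left side is the sum that Moore estimated, measured from the top
eigenvalue. As $\beta\to\infty$, Eq.~(\ref{sumrule}) reduces to a relation
of Calogero for the zeros of Hermite polynomials \cite{Cal}. For the real
couplings of a spin glass it has a pole.

From now on $\beta=1$. The term in $\sigma_2$ is then absent from
Eq.~(\ref{null}), but the boundary $a_1=a_2$ contributes, since there
$\partial_1\mathcal P=\mathcal P/g_2\ne0$. Let $A_N(s)$ be the integral of
$e^{sa_1}\mathcal P/g_2$ over this boundary, divided by $\E e^{sa_1}$. It
is the slope at zero of the density of $g_2$ under $\E_s$. The first term
of Eq.~(\ref{null}) integrates to $s^2-A_N$ and the second to $-2A_N$.
Hence, for every $N\ge2$,
\begin{equation}
A_N(s)=\frac13\Big[s^2-\E_s\Big(a_1+\frac{a_1^2}{4\ell^2}\Big)-\frac1{2\ell}\Big].
\label{AN}
\end{equation}

To go further we need three known facts. For fixed $k$, $(a_1,\dots,a_k)$
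converges in law to the top points of the Airy$_1$ process, which are
distinct \cite{TW,RRV}. Next, $\Pb(|a_1|>x)\le Ce^{-cx^{3/2}}$ for all
$x>0$, by Ref.~\cite{LR} for $x\le\ell^2$ and by Gaussian concentration
beyond. These two facts give $A_N\to A$. The third is the local law of
Bourgade, Mody and Pain \cite{BMP}. If
$m_{\rm sc}(z)=(z-\sqrt{z^2-4})/2$, there is an $\eta_*=c\ell^2$ such that
for $1\le\eta\le\eta_*$ and all $p\ge1$
\begin{equation}
h(\eta)=\eta\,\Big|\sum_k\frac1{i\eta-a_k}-\ell\,m_{\rm sc}(2+i\eta/\ell^2)\Big|
\quad\text{satisfies}\quad\|h(\eta)\|_p\le C\sqrt p .
\label{ll}
\end{equation}
Note that $\ell\,m_{\rm sc}(2+i\eta/\ell^2)=\ell+O(\sqrt\eta)$.

We write $\Xi\ge1$ for any random variable all of whose moments are
bounded uniformly in $N$; it may change from line to line. The numbers
$1+g_k$ and $i-a_k$ have modulus at least 1 and differ by $1+a_1-i$, so
Eq.~(\ref{ll}) at $\eta=1$ gives
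\begin{equation}
\Big|\sum_k\frac1{1+g_k}-\ell\Big|+\sum_k\frac1{(1+g_k)^2}\le\Xi .
\label{tame}
\end{equation}
It follows that the quantity
\begin{equation}
\Gamma=2+|a_1|+\Big|\sum_{k\ge3}\frac1{g_k}-\ell\Big|
+2\Big(\sum_{k\ge3}\frac1{g_k^2}\Big)^{1/2},
\end{equation}
which does not involve $a_2$, is at most $\Xi/\min(g_3,1)$. It also
follows that $D\ge2/g_3-\Xi$. For $1<p<3$ and $\epsilon>0$, integration by
parts in $a_1$ gives
\[
(p-1)\,\E(g_3+\epsilon)^{-p}=\E\big[D\,(g_3+\epsilon)^{1-p}\big]
\ge2\,\E(g_3+\epsilon)^{-p}-\E\big[\Xi\,(g_3+\epsilon)^{1-p}\big].
\]
By H\"older's inequality $\|1/g_3\|_p\le\|\Xi\|_p/(3-p)$, and therefore
\begin{equation}
\E_s\Gamma^{5/2}\le C .
\label{Gam}
\end{equation}

Given all the eigenvalues except $a_2$, the gap $g_2$ has a density
$\pi(g)=\kappa g\,e^{\Phi(g)}$ on $(0,g_3)$, where $\Phi(0)=0$ and
$\Phi'(g)=V'(a_1-g)-\sum_{k\ge3}(g_k-g)^{-1}$. For $g\le1/\Gamma$ we have
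$g\le g_3/2$ and $|\Phi'|\le3\Gamma$. Since $\pi$ is normalized,
\begin{equation}
\pi(g)=\kappa g\,[1+O(\Gamma g)]\quad(g\le1/\Gamma),\qquad
\kappa\le C\Gamma^2,\qquad\E_s\kappa=A_N(s).
\label{gap}
\end{equation}
As $\Phi$ is concave, also $\kappa\ge2g_3^{-2}e^{-3\Gamma g_3}$. Both
$\Gamma$ and $g_3$ are tight, so $A(s)>0$.

Consider now spherical spins. Write their components in the eigenbasis of
$J$ as $\ell\sqrt T\,x_k$, and put $y_k=x_k^2$. The weight is proportional
to $\exp(-\frac12\sum_kg_ky_k)$ and the constraint is
$\sum_ky_k=t\equiv\ell+b$. The correlation matrix is diagonal, with
entries $T\ell^2\mu_k$, where $\mu_k=\langle y_k\rangle$. Averaging over
the angle in the plane $(x_1,x_k)$, and integrating by parts in that
angle, give respectively
\begin{equation}
\mu_k=\frac1{g_k}\Big\langle\psi\Big(\frac{g_k(y_1+y_k)}4\Big)\Big\rangle,
\qquad\mu_1-\mu_k=g_k\langle y_1y_k\rangle,
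\label{rot}
\end{equation}
where $\psi(u)=2u[1-I_1(u)/I_0(u)]$ and $I_0,I_1$ are Bessel functions.
Thus $\mu_1$ is the largest of the $\mu_k$, and
\begin{equation}
\chi=T^2\ell\,Y,\qquad Y=\sum_{k\ge2}\mu_k^2 .
\end{equation}
The function $\psi$ is smooth and positive. It behaves as $2u$ at small
$u$, while $\psi=1+O(1/u)$ and $\psi'=O(1/u^2)$ at large $u$. Hence
$\mu_k\le C/g_k$, and for all $u,v>0$
\begin{equation}
|\psi(vu)-\psi(u)|\le C\psi(u)\,|v-1| .
\label{psi}
\end{equation}

Dividing the second of Eqs.~(\ref{rot}) by $g_k$ and summing over $k\ge3$
gives
\[
\mu_1t-\mu_1^2\ge\langle y_1(t-y_1)\rangle
\ge\sum_{k\ge3}\frac{\mu_1-\mu_k}{g_k}\ge\mu_1(\ell-\Gamma)-C\Gamma^2,
\]
so that $\mu_1\le b+C\Gamma$. In every sample, therefore,
$\mu_2\le C\min(1/g_2,\,b+\Gamma)$ and
$\sum_{k\ge3}\mu_k^2\le C\Gamma^2$. By Eq.~(\ref{gap}), the averages of
$Y$ and $Y^{5/4}$ over $g_2$ are at most $C\Gamma^2\ln b$ and
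$C\Gamma^{5/2}b^{1/2}$. Equation (\ref{Gam}) then gives
\begin{equation}
\E_sY\le C\ln b,\qquad
\E_s[Y;\Gamma>\sqrt b\,]\le Cb^{-1/4}\ln b,\qquad
(\E_sY^{5/4})^{4/5}\le Cb^{2/5}.
\label{crude}
\end{equation}
Samples with $g_2>K>1$ have $Y\le C\Gamma^2$. Their contribution to
$\E_sY$ is small when $K$ is large, uniformly in $N$.

In the remaining samples $\Gamma\le\sqrt b$ and $g_2\le K$. Let
$\rho=y_1+y_2$, and let the $\xi_k$ be independent standard Gaussians. The
thermal distribution of $(y_k)_{k\ge3}$ is that of $(\xi_k^2/g_k)_{k\ge3}$
reweighted by
\[
\varphi(\rho)=e^{-g_2\rho/4}I_0(g_2\rho/4)\asymp(1+g_2\rho)^{-1/2}
\]
for $\rho>0$, and by zero for $\rho<0$. Before reweighting, $\rho-b$ has
mean square at most $2\Gamma^2$. The ratio $\varphi(\rho)/\varphi(b)$ is
bounded below for $0<\rho\le2b$, bounded above for $\rho\ge b/2$, and at
most $C_K\sqrt b$ everywhere. Chebyshev's inequality gives
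\[
\langle|\rho-b|\rangle\le C\Gamma+C_K\Gamma^2/\sqrt b\le C_K'\Gamma .
\]
By Eqs.~(\ref{rot}) and (\ref{psi}),
$\mu_2=g_2^{-1}\psi(g_2b/4)[1+O_K(b^{-1/2})]$. Moreover
$\langle|y_1-b|\rangle\le C'_K\Gamma+C/g_2$, so that
\[
\sup_{k\ge3}|g_k\mu_k-1|\le C\big\langle\min(1,1/g_3y_1)\big\rangle\to0
\]
in probability. The sums over $k\ge3$ are dominated by the uniformly
integrable $C\Gamma^2$. The bounds used to discard the other samples hold
equally with $\psi(g_2b/4)/g_2$ in place of $\mu_2$. We conclude that
\begin{equation}
\E_sY=\E_s\Big[\frac{\psi(g_2b/4)^2}{g_2^2}+\sum_{k\ge3}\frac1{g_k^2}\Big]+o(1).
\label{Y}
\end{equation}

Split the first term at $g_2=\epsilon<1$. Below $\epsilon$ we replace
$\pi(g)$ by $\kappa g$. By Eq.~(\ref{gap}) the error is at most
$C\Gamma^2\min(\Gamma\epsilon,1)$ from $g<1/\Gamma$. If $\Gamma\epsilon>1$
there is a further error $C\Gamma^2[1+\ln(\Gamma\epsilon)]$ from
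$g>1/\Gamma$. Both are $O(\Gamma^{5/2}\sqrt\epsilon)$, so this part equals
\[
A_N\int_0^{\epsilon b/4}\psi(u)^2\,\frac{du}u+O(\sqrt\epsilon)
=A_N[\ln(\epsilon b)+c_0]+O(\sqrt\epsilon)+o(1),
\]
where $c_0=\int_0^\infty[\psi(u)^2-1_{u>1}]\,du/u-\ln4$. Above $\epsilon$
we may put $\psi=1$. What is left converges to the corresponding average
$\E^\infty_s$ over the Airy$_1$ process. Indeed it is uniformly
integrable, and by Eq.~(\ref{ll}) the terms with $g_k>\eta>2|a_1|$ sum to
at most $C\sum_k(\eta^2+a_k^2)^{-1}\le C[\eta^{-1/2}+h(\eta)/\eta^2]$.
Since $\E_sY$ does not depend on $\epsilon$, the limit
\begin{equation}
B(s)=c_0A(s)+\lim_{\epsilon\to0}\Big\{A(s)\ln\epsilon
+\E^\infty_s\Big[\frac{1_{g_2>\epsilon}}{g_2^2}+\sum_{k\ge3}\frac1{g_k^2}\Big]\Big\}
\label{B}
\end{equation}
exists, and $\E_sY=A_N\ln b+B+o(1)$. This proves Eq.~(\ref{main}) for
spherical spins at $n=0$.

For $s>0$ it must be shown that $Z^n$ can be replaced by $e^{sa_1}$. Up to
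a deterministic factor, $Z$ equals
$\Omega=(2\pi)^{-N/2}\int dx\,\delta(|x|^2-t)\,e^{\sum_ka_kx_k^2/2}$. For
any real $z>a_1$,
\[
2\ln\Omega=bz+\Lambda(z)+2\ln\omega,\qquad
\Lambda(z)=\ell z-\sum_k\ln(z-a_k),
\]
where $\omega$ is the density of $\sum_k\xi_k^2/(z-a_k)$ at $t$. As
$t^{1-N/2}\omega$ decreases with $t$, we have $\omega\le N/2t$, so
\begin{equation}
2\ln\Omega\le bz+\Lambda(z)+C\ln N .
\label{up}
\end{equation}
For a lower bound, suppose that $z-a_1\ge1$ and
$b+\Lambda'(z)\ge2\sqrt{\Lambda''(z)}$. The variable
$t-\sum_{k\ge2}\xi_k^2/(z-a_k)$ has mean $b+\Lambda'+(z-a_1)^{-1}$ and
variance at most $2\Lambda''$. With probability at least $1/2$ it lies
within $2\sqrt{\Lambda''}$ of its mean, and is then positive. Evaluating
the density of $\xi_1^2/(z-a_1)$ at this value gives
\begin{equation}
2\ln\Omega\ge ba_1+\Lambda(z)-(z-a_1)\big[\Lambda'(z)+2\sqrt{\Lambda''(z)}\big]-C\ln N .
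\label{low}
\end{equation}

We estimate $\Lambda$ through $L(\eta)=\sum_k\ln|i\eta-a_k|$. The number
$L(\eta_*)$ is a Lipschitz linear statistic of $J$, with sub-Gaussian
fluctuations of order one. Integrating the imaginary part of the sum in
Eq.~(\ref{ll}) down from $\eta_*$ gives
$L(\eta)=L_0+O(\eta^{3/2}+h_*\ln N)$, where $L_0$ is deterministic,
$h_*\ge1$, and $\|h_*\|_p\le C\sqrt p$. Now apply the inequality
\[
\big|\ln|1+v|-{\rm Re}\,v\big|\le C|v|^2\ln(2+|1+v|^{-1})
\]
to $v=(z-i\eta)/(i\eta-a_k)$, sum over $k$, and use Eq.~(\ref{ll}) again.
For $z>a_1$ and $1\le\eta\le\eta_*$ this yields
\begin{equation}
|\Lambda(z)+L_0|\le Ch_*\ln N+C\,\frac{|z-i\eta|^2}{\eta^2}
\big[\eta^{3/2}+h(\eta)\big]\ln\Big(3+\frac{|z-i\eta|}{z-a_1}\Big).
\label{Lam}
\end{equation}

Define $W=(\Omega e^{L_0/2})^ne^{-sa_1}$. Take $\eta=1$ in
Eq.~(\ref{Lam}), with $z=a_1+1/b$ in Eq.~(\ref{up}) and $z=a_1+1$ in
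Eq.~(\ref{low}). By Eq.~(\ref{tame}), the condition for Eq.~(\ref{low})
fails with a probability smaller than any power of $1/b$. When it holds,
$|\ln W|\le\Xi\ln N/b\le\Xi b^{-1/2}$.

The moments of $W$ are also bounded. To see this, divide the samples into
those with $a_1\le1/2$, for which we take $\eta=1$, and those with
$\eta/4<a_1\le\eta/2$ for $\eta=2,4,8,\ldots\le\eta_*$. On each class
Eqs.~(\ref{up}) and (\ref{Lam}) with $z=\eta$ give
$2\ln\Omega+L_0\le b\eta+C[\eta^{3/2}+h(\eta)+h_*\ln N]$. Since
$n\ln N\to0$, the class contributes at most
\[
C\exp\big[ps\eta+(Cpn-c)\eta^{3/2}\big]
\]
to $\E(\Omega e^{L_0/2})^{pn}$, by the Cauchy-Schwarz inequality. These
bounds have a bounded sum because $n\to0$. The other samples have
probability $e^{-cN}$. As $2\ln\Omega+L_0\le CN(1+\|J\|)$ always, they
contribute at most $e^{O(nN)-cN}$.

It follows that $\|W-1\|_p\le C_pb^{-1/2}$ for every $p$. H\"older's
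inequality and Eq.~(\ref{crude}) now give
\[
\frac{\E[Z^nY]}{\E[Z^n]}=\frac{\E_s[WY]}{\E_sW}=\E_sY+O(b^{-1/10}),
\]
which completes the proof for spherical spins.

We turn to Ising spins, and distinguish the two models by subscripts $I$
and $S$. At fixed eigenvalues, $Z_S$ is the average $\E_O$ of $Z_I$ over
the Haar distributed eigenvectors of $J$ \cite{Com}. Du and Huang
\cite{DH1,DH2} showed at $T=T_c$ how to compare the models through the
second moments of $X=Z_I/Z_S$ and of $X$ times a vector-valued thermal
average. We use their method. It has to be carried below $T_c$, and made
accurate enough to resolve the rare samples. An event will be called
overwhelmingly probable if it fails with a probability smaller than any
power of $1/N$.

For any $\epsilon>0$ it is overwhelmingly probable that each $a_k$ lies
within $N^\epsilon\min(k,N+1-k)^{-1/3}$ of the corresponding rescaled
quantile of the semicircle law \cite{EYY}. Put $z_0=N^{1/100}$. Summing
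over $k$, we obtain an overwhelmingly probable set $\mathcal E$ of spectra
on which
\[
|a_1|\le z_0/2,\qquad\Lambda'(z_0)\ge c\sqrt{z_0},\qquad
\Lambda''(z_0)\le C,\qquad\Lambda'(z)\le C\sqrt z\quad(z\ge z_0),
\]
and $\Lambda(z_0)$ lies within $z_0$ of a deterministic number. On
$\mathcal E$, Eqs.~(\ref{up}) and (\ref{low}) give
\begin{equation}
|2\ln\Omega-\Lambda(z_0)|\le C(bz_0+z_0^{3/2}).
\label{OmE}
\end{equation}

Let $q=S\cdot S'/N$ be the overlap of two replicas and $r=tq=x\cdot x'$.
Take $z_0\le\gamma\le N$ and $z=z_0+\gamma$. Apart from the factor
$(2\pi)^{-N}e^{tz}$, the quantity $\Omega^2\langle e^{\gamma r}\rangle_S$
is the integral over two spheres of
$\exp[\gamma r-\frac12\sum_k(z-a_k)(x_k^2+x_k'^2)]$. Shrinking the radii
by factors between $1-N^{-2}$ and 1 lowers this integral by at most a
constant factor. It is therefore at most $N^C$ times the unconstrained
Gaussian integral, and
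\[
\ln\langle e^{\gamma r}\rangle_S\le bz+\tfrac12\big[\Lambda(z_0)+\Lambda(z_0+2\gamma)\big]
-2\ln\Omega+C\ln N\le C(b\gamma+\gamma^{3/2}).
\]
Choosing $\gamma=cu^2$, we find on $\mathcal E$ that
\begin{equation}
\langle1_{|r|>u}\rangle_S\le2e^{-cu^3}\qquad\text{for }u\ge u_0=CN^{1/30}.
\label{tail}
\end{equation}

By rotational invariance, $\mathcal K(q)=Z_S^{-2}\,\E_Oe^{[H(S)+H(S')]/T}$
depends on $S,S'$ only through $q$. Let $p_I$ and $p_S$ be the laws of $q$
for two uniformly chosen configurations. For any function $F$,
\[
\E_O\big[X^2\langle F\rangle_I\big]=\sum_qp_I(q)\mathcal K(q)F(q),\qquad
\langle F\rangle_S=\int dq\,p_S(q)\mathcal K(q)F(q).
\]
Writing $S,S'=\sqrt{(1+q)/2}\,e\pm\sqrt{(1-q)/2}\,e'$, with $e,e'$
orthogonal, gives $H(S)+H(S')=(1+q)H(e)+(1-q)H(e')$. Thus $\mathcal K$ is
even and convex, and so increases with $|q|$.

Fix a small $q_0$. For $|q|\le q_0$, spread each atom of $p_I$ over the
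adjacent interval of length $2/N$ on the side away from the origin. By
Stirling's formula the resulting density is at most $p_Se^\Delta$, with
$\Delta=C(|q|+Nq^4+1/N)\le C(1+r^4)/\ell$. For $|q|>q_0$ we use
\[
\E\big[Z_S^2\mathcal K(q)\big]=e^{N(1+q^2)/2T^2},\qquad
p_I(q)\le e^{-N(q^2/2+q^4/12)} .
\]
Here $T\to1$, so $N^{-1}\ln Z_S\to1/4$ \cite{BL}, with Gaussian
concentration. By Markov's inequality it is overwhelmingly probable that
$\sum_{|q|>q_0}p_I\mathcal K\le e^{-cN}$, and we include this in
$\mathcal E$. For any nonnegative nondecreasing function $F$ of $|q|$ we
then have, on $\mathcal E$,
\begin{equation}
\E_O\big[X^2\langle F\rangle_I\big]\le
\big\langle Fe^\Delta1_{|q|\le2q_0}\big\rangle_S+e^{-cN}\max F .
\label{comp}
\end{equation}
Since $r^4/\ell\le Cq_0|r|^3$ in this range, the tail (\ref{tail}) beats
$e^\Delta$ once $q_0$ is small enough.

Let $M$ be the correlation matrix in the eigenbasis of $J$, divided by
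$T\ell^2$. Its Frobenius norm satisfies $\|M\|^2=\langle r^2\rangle$, and
we have $\E_OX=1$ and $\E_O[XM_I]=M_S$. Taking $F=1$ and $F=r^2$ in
Eq.~(\ref{comp}) gives
\begin{equation}
\E_O(X-1)^2\le Cu_0^4/\ell\le CN^{-1/5},\qquad
\E_O\|XM_I-M_S\|^2\le Cu_0^6/\ell\le CN^{-2/15}.
\label{var}
\end{equation}
In either model $\sqrt Y=(\chi/T^2\ell)^{1/2}$ is the distance from $M$ to
the cone of matrices $mm^{\rm T}$. It is homogeneous and 1-Lipschitz, so
\begin{equation}
\E_O\big(X\sqrt{Y_I}-\sqrt{Y_S}\big)^2\le CN^{-2/15}.
\label{YY}
\end{equation}

A bound on $Y_I$ is still needed when $X$ is far from 1. For this we use a
convexity argument of Talagrand \cite{Tal}. By Eqs.~(\ref{comp}) and
(\ref{var}), the samples in $\mathcal E$ with $X\ge1/2$ and
$\langle r^2\rangle_I\le Cu_0^2$ form a set of probability at least $1/2$.
As a function of the standard Gaussians that make up $J$, $\ln Z_I$ is
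convex, with squared gradient $\ell\langle r^2\rangle_I/2$. By Gaussian
concentration, a sample lies within distance $\ln N$ of this set with
overwhelming probability. Its $\ln Z_I$ is then at least the infimum over
the set, minus $C\sqrt\ell\,u_0\ln N$. By Eq.~(\ref{OmE}), $\ln Z_S$
varies by much less than this on $\mathcal E$. Hence
$\ln X\ge-CN^{1/5}\ln N$ with overwhelming probability. Now take
$F=1_{|r|>u_1}$ in Eq.~(\ref{comp}), with $u_1=N^{1/15}\ln N$. The right
side is at most $C\exp(-cN^{1/5}\ln^3N)$, so with overwhelming probability
\begin{equation}
Y_I\le\langle r^2\rangle_I\le2N^{2/15}\ln^2N .
\label{apriori}
\end{equation}

Finally write $Z_I^n=Z_S^nX^n$. The weight $\hat W=Z_S^n/\E Z_S^n$ depends
only on the eigenvalues, and we have shown that its moments are bounded.
Since $Y\le t^2$ and $\E X^{4n}\le1$, the complements of overwhelmingly
probable events can be ignored. Let $\mathcal B$ be the event
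$|X-1|>N^{-1/100}$. By Eq.~(\ref{var}),
$\E_O[1+X^n;\mathcal B]\le CN^{-9/50}$. Because $9/50>2/15$,
Eqs.~(\ref{apriori}) and (\ref{crude}) show that $\mathcal B$ contributes
$o(1)$ to both $\E[\hat WX^nY_I]$ and $\E[\hat WY_S]$. Outside
$\mathcal B$, every fixed power of $X$, and also $X^n$, is
$1+O(N^{-1/100})$, and Eq.~(\ref{YY}) applies. As
$\E[\hat WY_S]=O(\ln N)$, we obtain
\[
\E[\hat WX^nY_I]=\E[\hat WY_S]+o(1),\qquad
\E[\hat WX^n]=1+O(N^{-1/100}).
\]
This proves Eq.~(\ref{main}) for Ising spins.

Let us now return to the loop expansion, which is an expansion at large
$s$. In terms of the solution ${\sf q}$ of ${\sf q}''=x{\sf q}+2{\sf q}^3$
with ${\sf q}\sim\Ai$ at $+\infty$, one has
$F_1'/F_1=\frac12({\sf q}+\int_x^\infty{\sf q}^2)$ \cite{TW}. The terms
linear in ${\sf q}$ cancel in $F_1'''-xF_1'$, leaving
\[
F_1'''-xF_1'=-\frac14\Ai\,\Ai'-\frac x2\int_x^\infty\Ai^2
+O\big(x^Ce^{-2x^{3/2}}\big),\qquad x\to\infty .
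\]
By Eq.~(\ref{A}), $3A(s)$ is the Laplace transform of the left side
divided by that of $F_1'\sim\frac12\Ai$. Using
$\int e^{sx}\Ai\,dx=e^{s^3/3}$ and
$\int e^{sx}\Ai^2\,dx=e^{s^3/12}/2\sqrt{\pi s}$, we find
\begin{equation}
A(s)\sim\frac{e^{-s^3/4}}{4\sqrt\pi\,s^{5/2}},\qquad s\to\infty .
\label{inst}
\end{equation}
The coefficient of the logarithm is thus of exponential order
$e^{-1/32\zeta}$, and cannot be seen at any order of Eq.~(\ref{series}).
Its exponent has a simple meaning. Apart from a factor whose logarithm is
linear in $n$, the replica symmetric saddle point of Eq.~(\ref{cubic}) has
weight $e^{s^3/3}$. The saddle point in which the replicas form two
mutually orthogonal groups of size $n/2$ has weight
$e^{2(s/2)^3/3}=e^{s^3/12}$. The ratio of the two is $e^{-s^3/4}$.

The loop expansion itself should be contained in $B(s)$. The following
check is formal, and is not used above. At fixed large $a_1$, the
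first-order loop equation for
$R(z)=\E[\sum_{k\ge2}(z-a_k)^{-1}\,|\,a_1]-\ell$ is
\[
R^2-z-R'=2\,\frac{R(z)-R(a_1)}{a_1-z}.
\]
Iterating from $R=-\sqrt z$ gives
$-R'(a_1)\simeq1/(2\sqrt{a_1})-1/(8a_1^2)$. For large $s$, $a_1$ has mean
$s^2$ and variance $2s$, so $B(s)\simeq(1+1/2s^3)/2s$. This is
$(1+4\zeta)/2s$, in agreement with the tree and one-loop terms of
Eq.~(\ref{series}).

Moore's proposal is therefore right in two respects. The divergences at
$n=0$ are absent from the exact solution. Also, in a typical sample $Y$
tends in law to the finite sum $\sum_{k\ge2}g_k^{-2}$, so that $\chi$ is
of order $N^{1/3}$. But the propagator is not a function of the form
(\ref{series}) for any $f$, because at fixed $\zeta$ the ratio
$G_R/N^{1/3}$ grows with $N|\tau|^3$. The growth comes from the gaps
$1/b\ll g_2\ll1$. At the lower end of this range are samples, a fraction
of order $b^{-2}$ of the total, in which two orthogonal modes are both
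macroscopically occupied. In this sense even the simplest example of a
resummed replica symmetric theory is dominated by a non-perturbative
contribution which breaks the symmetry.

The same small gaps govern the late-time dynamics of a finite spherical
spin glass \cite{FPS}. The amplitude of the gap density was known there to
be $1/2$ for the unitary ensemble, and was left open for the orthogonal
ensemble. Equations (\ref{AN}) and (\ref{gap}) show that it is
$-\frac13\int x\,dF_1(x)$.

All the results proved here concern infinite-range models. Their
application to short-range spin glasses above six dimensions still rests
on the argument of Ref.~\cite{BZ}, and they do not decide the nature of
the ordered phase below six dimensions. For Ising spins the proof covers
$1-T\lesssim N^{-3/10}$. This includes the whole low-temperature tail of
the scaling region, but does not reach $1-T\sim N^{-1/6}$, where
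Ref.~\cite{M05} expects the quartic terms to bring in full RSB.

\begin{thebibliography}{99}
\bibitem{P} G. Parisi, Phys. Rev. Lett. {\bf 43}, 1754 (1979).
\bibitem{droplet} W. L. McMillan, J. Phys. C {\bf 17}, 3179 (1984);
D. S. Fisher and D. A. Huse, Phys. Rev. Lett. {\bf 56}, 1601 (1986);
A. J. Bray and M. A. Moore, in {\it Heidelberg Colloquium on Glassy
Dynamics} (Springer, 1987).
\bibitem{BM79} A. J. Bray and M. A. Moore, J. Phys. C {\bf 12}, 79 (1979).
\bibitem{M05} M. A. Moore, arXiv:cond-mat/0508087.
\bibitem{BZ} E. Br\'ezin and J. Zinn-Justin, Nucl. Phys. B {\bf 257}, 867
(1985).
\bibitem{YAM} J. Yeo, M. A. Moore and T. Aspelmeier,
arXiv:cond-mat/0501428.
\bibitem{LS} B. Landon and P. Sosoe, arXiv:1905.03317.
\bibitem{BCLW} J. Baik, E. Collins-Woodfin, P. Le Doussal and H. Wu,
arXiv:2010.06123.
\bibitem{DH1} H. Du and B. Huang, arXiv:2607.02172.
\bibitem{DH2} H. Du and B. Huang, arXiv:2608.08752.
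\bibitem{MG} C. Monthus and T. Garel, arXiv:1306.0423.
\bibitem{PS} A. Perret and G. Schehr, arXiv:1506.00245.
\bibitem{FPS} Y. V. Fyodorov, A. Perret and G. Schehr, arXiv:1507.08520.
\bibitem{TW} C. A. Tracy and H. Widom, Commun. Math. Phys. {\bf 177}, 727
(1996).
\bibitem{Cal} F. Calogero, Lett. Nuovo Cimento {\bf 20}, 489 (1977).
\bibitem{RRV} J. A. Ram\'{\i}rez, B. Rider and B. Vir\'ag, J. Amer. Math.
Soc. {\bf 24}, 919 (2011).
\bibitem{LR} M. Ledoux and B. Rider, Electron. J. Probab. {\bf 15}, 1319
(2010).
\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, arXiv:2103.06841,
Theorem 1.1 and Remark 1.3.
\bibitem{Com} F. Comets, Ast\'erisque {\bf 236}, 103 (1996).
\bibitem{EYY} L. Erd\H{o}s, H.-T. Yau and J. Yin, Adv. Math. {\bf 229},
1435 (2012).
\bibitem{BL} J. M. Kosterlitz, D. J. Thouless and R. C. Jones, Phys. Rev.
Lett. {\bf 36}, 1217 (1976); J. Baik and J. O. Lee, J. Stat. Phys.
{\bf 165}, 185 (2016).
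\bibitem{Tal} M. Talagrand, {\it Mean Field Models for Spin Glasses},
Vol.~I (Springer, 2011).
\end{thebibliography}

\end{document}
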